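\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MP}{\mathcal P}
\newcommand{\MC}{\mathcal C}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{A short proof of finite rigidity for pants graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hern\'andez Hern\'andez, Leininger and Maungchang proved that the pants graph of an orientable surface of complexity at least two contains a finite subgraph all of whose embeddings into pants graphs come from embeddings of the surface. We give a short, self-contained proof. One argument handles both surfaces of complexity two, and one gluing step handles all the others.
\end{abstract}

\section{Introduction}
\label{sec:Introduction}

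Write $S=S_{g,n}$ for the connected orientable surface with genus $g$ and $n$ punctures, and $\Mod^\pm(S)$ for its extended mapping class group. Apart from a few small surfaces, every automorphism of the curve complex of $S$ comes from $\Mod^\pm(S)$, by theorems of Ivanov~\cite{Ivanov}, Korkmaz~\cite{Korkmaz} and Luo~\cite{Luo}. Aramayona and Leininger~\cite{AL} found that this rigidity is already visible on a finite subcomplex.

For the pants graph $\MP(S)$, the automorphisms were determined by Margalit~\cite{Mar}, and the embeddings into other pants graphs by Aramayona~\cite{Aramayona}. Maungchang~\cite{Mau} obtained a finite version of Aramayona's theorem for punctured spheres, and Hern\'andez Hern\'andez, Leininger and Maungchang~\cite{HLM} established it in general. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[\textbf{Main theorem}]\label{T:main}
If $3g-3+n\geq2$, then $\MP(S_{g,n})$ has a finite subgraph $X_{g,n}$ with the following property. Every injective simplicial map
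\[
\phi:X_{g,n}\to\MP(S_{g',n'}),
\]
with $g'$ and $n'$ arbitrary, is induced by a $\pi_1$-injective embedding $f:S_{g,n}\to S_{g',n'}$. The isotopy class of $f$ is determined by $\phi$, except that for $(g,n)=(1,2)$ or $(2,0)$ it may be composed with the hyperelliptic involution.
\end{theorem}

Here $f:S\to S'$ \textbf{induces} $\phi$ if, for some multicurve $Q$, its image is the only component of $S'-Q$ that is not a pair of pants, and $\phi$ is the restriction of the map $f^Q:\MP(S)\to\MP(S')$ given by $f^Q(u)=f(u)\cup Q$. Such an embedding is automatically $\pi_1$-injective.

The proof in~\cite{HLM} has four parts. Spheres are treated by the induction of~\cite{Mau}, and $S_{1,2}$ by means of Margalit's classification of almost alternating hexagons and the total geodesy of Farey subgraphs~\cite{APS}. There is then one gluing argument for $S_{2,0}$ and another for the remaining surfaces. The proof below has no induction on the surface and no separate treatment of spheres or of genus two. It quotes nothing about pants graphs beyond their classical description in complexity one.

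We fix a single pants decomposition. Each pair of adjacent curves in it determines a subsurface of complexity two, and rigid subgraphs for these subsurfaces provide local embeddings. Where two local embeddings overlap in a four-holed sphere, they differ by an element of a Klein four-group. The main point is that squares in the pants graph record which holes are separated by which curves, and this removes the ambiguity for all surfaces at once. We make no attempt to keep $X_{g,n}$ small.

Several ingredients come from earlier work. Attaching half-twisted copies to a pentagon is Maungchang's idea~\cite{Mau}. Our subgraph in complexity two is a variant of the subgraph $X_{1,2}$ of~\cite{HLM}, which turns out to work for $S_{0,5}$ too. Our choice of pants decomposition, and the comparison of local embeddings on a shared triangle, also follow~\cite{HLM}. The use of squares to detect disjoint moves goes back to~\cite{Mar,Aramayona}, merging overlapping rigid sets to~\cite{AL2}, and the central role of complexity two to~\cite{Luo}.

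\bigskip

\noindent
\textbf{Outline of the paper.} Section~\ref{sec:Background} fixes terminology and proves four elementary lemmas. Section~\ref{sec:two} deals with $S_{0,5}$ and $S_{1,2}$, and Section~\ref{sec:general} carries out the gluing.

\section{Background and definitions}
\label{sec:Background}

A \textbf{curve} is an isotopy class of simple closed curves bounding neither a disk nor a once-punctured disk. Two curves \textbf{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive, and a \textbf{multicurve} is a set of curves no two of which cross. The maximal multicurves are the \textbf{pants decompositions}, and their cardinality is the \textbf{complexity} $\kappa(S)=3g-3+n$. The \textbf{deficiency} of a multicurve $Q$ is $\kappa(S)-|Q|$. We view the components of $S-Q$ as punctured surfaces, call their punctures \textbf{holes}, and write $(S-Q)_0$ for the union of the components that are not pairs of pants.

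The vertices of the \textbf{pants graph} $\MP(S)$ are the pants decompositions. Vertices $Q\cup\{\alpha\}$ and $Q\cup\{\beta\}$ are joined by an edge, and called \textbf{neighbors}, if $(S-Q)_0\cong S_{1,1}$ and $i(\alpha,\beta)=1$, or $(S-Q)_0\cong S_{0,4}$ and $i(\alpha,\beta)=2$. Subgraphs, and unions of subgraphs, are understood to include all edges between their vertices. An \textbf{embedding} of graphs is an injective simplicial map. A subgraph of $\MP(S)$ is \textbf{rigid} if each of its embeddings into any $\MP(S')$ is induced by an embedding $S\to S'$. The vertices containing a multicurve $Q$ form a subgraph $\MP_Q(S)$, which we identify with the product of the pants graphs of the components of $(S-Q)_0$.

The \textbf{Farey graph} has as vertices the primitive vectors of $\mathbb Z^2$ up to sign, with an edge wherever $D(u,v)=|\det(u,v)|$ equals $1$. Its automorphism group is $\mathrm{PGL}_2(\mathbb Z)$, so $D$ makes sense on any copy of it. If $N$ is $S_{1,1}$ or $S_{0,4}$, then $\MP(N)$ is such a copy, with $i=D$ or $i=2D$ respectively. We use the following classical facts; see~\cite{FM,Luo}.

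\begin{enumerate}
\item[(F1)] Each edge lies in exactly two triangles, and the automorphism group is simply transitive on ordered triangles.
\item[(F2)] Given distinct vertices $u,v$, at most one nontrivial automorphism fixes both, and only finitely many vertices $x$ satisfy $D(x,u)\le2$ and $D(x,v)\le2$. (Both hold because $u,v$ span $\mathbb Q^2$.)
\item[(F3)] A connected subgraph disjoint from a triangle cannot contain neighbors of all three of its vertices. (In the Farey tessellation it lies behind one side of the triangle.)
\item[(F4)] The neighbors of a curve in $\MP(N)$ form a line. This line is shifted one step by the Dehn twist about the curve if $N=S_{1,1}$, and by a half-twist if $N=S_{0,4}$. In $S_{0,4}$, the curves of a triangle split the holes into pairs in the three possible ways.
\item[(F5)] The kernel $V(N)$ of the action of $\Mod^\pm(N)$ on $\MP(N)$ preserves orientation. For $S_{0,4}$ it is a Klein four-group, simply transitive on the holes. For $S_{1,1}$ it has order two, and its generator exchanges the two sides of every curve.
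\end{enumerate}
Likewise, the hyperelliptic involutions of $S_{1,2}$ and $S_{2,0}$ fix every curve and exchange the two sides of every nonseparating curve.

By a Farey graph in $\MP(S)$ we mean a subgraph $\MP_Q(S)$ with $Q$ of deficiency one. Two distinct vertices lie in at most one of these. A vertex $P$ lies in one Farey graph $\MP_{P-\{\alpha\}}(S)$ for each $\alpha\in P$, and we say that its edges and triangles at $P$ \textbf{move} $\alpha$. When $P$ is understood, we put $S_\alpha=(S-(P-\{\alpha\}))_0$. Distinct curves $\alpha,\beta\in P$ are \textbf{adjacent} if they border a common pair of pants, that is, if $S_\alpha\cap S_\beta\ne\emptyset$. Edges or triangles at $P$ \textbf{commute} if they move distinct, nonadjacent curves. In that case they lie in the two factors of a product of Farey graphs.

Let $\Sigma$ have complexity two, so that $\Sigma$ is $S_{0,5}$ or $S_{1,2}$. Its \textbf{curve graph} $\MC(\Sigma)$ has the curves as vertices and the pants decompositions as edges. A \textbf{pentagon} is a circuit $\gamma_0,\dots,\gamma_4$ of length five in $\MC(\Sigma)$, indexed modulo $5$. Two distinct neighbors of a curve $\gamma$ fill $(\Sigma-\gamma)_0$, so every curve other than $\gamma$ crosses one of them. Hence, as in~\cite[Lemma 4.3]{Luo},
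\begin{equation}\label{E:girth}
\text{two distinct curves have at most one common neighbor in }\MC(\Sigma).
\end{equation}
Since $\MC(\Sigma)$ has no triangles, it has no circuit shorter than a pentagon.

Part (b) of the first lemma is a variant of~\cite[Lemma 8]{Aramayona}.

\begin{lemma}\label{L:cycles}
\textup{(a)} If vertices $u,w$ of $\MP(S)$ differ in exactly two curves, then any common neighbor consists of $u\cap w$, one curve of $u-w$ and one curve of $w-u$.

\textup{(b)} Let $w_0,\dots,w_{m-1}$, with $3\le m\le5$, be a cyclic sequence of distinct vertices, each differing from the next in one curve, and let $Q=\bigcap w_i$. Then one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $\MP_Q(S)$ is a Farey graph;
\item[\textup{(ii)}] $m\ge4$, $\MP_Q(S)$ is a product of two Farey graphs, and each coordinate changes at least twice around the cycle;
\item[\textup{(iii)}] $m=5$, $(S-Q)_0$ is connected of complexity two, and $w_i=Q\cup\{\gamma_i,\gamma_{i+1}\}$ for a pentagon $(\gamma_i)$.
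\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each of the two steps from $u$ to $w$ must trade a curve of $u-w$ for a curve of $w-u$.

(b) Around the cycle, each curve of $w_0-Q$ is removed at one step and restored at another. A step exchanges two crossing curves, so it involves at most one curve of $w_0$. Thus $Q$ has deficiency at most $m/2$. Deficiency one gives (i), and deficiency two with $(S-Q)_0$ disconnected gives (ii).

Otherwise the sets $w_i-Q$ are $m$ distinct edges of $\MC((S-Q)_0)$, each meeting the next, with no vertex common to all. So one of them meets its predecessor and its successor at different ends, and the other edges connect these ends. The resulting circuit has length at least five, which gives (iii).
\end{proof}

A \textbf{polygon} is a finite union of triangles in a Farey graph, any two of which are joined within the union by a chain of triangles sharing edges. Every finite subset of a Farey graph lies in a polygon.

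\begin{lemma}\label{L:polygon}
An embedding of a polygon $K\subset F$ into $\MP(S')$ extends to an isomorphism from $F$ onto a Farey graph in $\MP(S')$, and is determined by its values on any triangle of $K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:cycles}(b), every triangle of $\MP(S')$ lies in a Farey graph, so every edge of $\MP(S')$ lies in exactly two triangles. By (F1), there is an isomorphism agreeing with the embedding on a given triangle. By injectivity, agreement spreads across the edges of $K$.
\end{proof}

A \textbf{frame} at a vertex $P$ is a union of triangles at $P$, one moving each curve of $P$. For the rest of the paper we assume $\kappa(S)\ge2$.

\begin{lemma}\label{L:frame}
If $f_1^{Q_1}$ and $f_2^{Q_2}$ agree on a frame, then $Q_1=Q_2$, and $h=f_2^{-1}f_1$ is isotopic to the identity or to the hyperelliptic involution of $S_{1,2}$ or $S_{2,0}$. In particular, $f_1^{Q_1}=f_2^{Q_2}$.
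\end{lemma}

\begin{proof}
Let the frame be at $P$. Both $Q_1$ and $Q_2$ consist of the curves common to all vertices of its image. So $h$ is a homeomorphism of $S$ fixing each vertex of the frame. It therefore fixes each $\alpha\in P$, and $h|_{S_\alpha}\in V(S_\alpha)$ by (F1).

Choose $\alpha$ bordering two different pairs of pants, so that $S_\alpha\cong S_{0,4}$. If $h|_{S_\alpha}$ is nontrivial, it moves every hole. Then each curve of $P$ that borders $S_\alpha$ does so on both of its sides, and $h$ exchanges these sides. There is at least one such curve, so $S$ is $S_{1,2}$ or $S_{2,0}$, and composing $h$ with the hyperelliptic involution makes $h|_{S_\alpha}$ trivial.

Suppose then that $h|_{S_\alpha}$ is trivial. If $\beta$ is adjacent to $\alpha$, then $h$ preserves a pair of pants of $S_\beta$ and each of its holes, so $h|_{S_\beta}$ is trivial by (F5). By connectedness this holds for all $\beta\in P$. Hence $h$ is a product of powers of Dehn twists about the curves of $P$, and the powers vanish by (F4).
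\end{proof}

\begin{lemma}\label{L:merge}
Let $X\subset\MP(S)$ be finite and rigid, with a frame at $v$. Let $Y$ be either a finite set of neighbors of $v$, or another finite rigid subgraph with a frame at $v$. Then $X\cup Y$ lies in a finite rigid subgraph.
\end{lemma}

\begin{proof}
In the first case, cover $Y$ by finitely many polygons, each containing a triangle of the frame, and add them to $X$. The result is rigid by Lemma~\ref{L:polygon}. In the second case, we may thus assume that $X$ contains the frame of $Y$. Then $X\cup Y$ is rigid by Lemma~\ref{L:frame}.
\end{proof}

\section{Complexity-two surfaces $S_{0,5}$ and $S_{1,2}$}
\label{sec:two}

Let $\Sigma$ be one of these two surfaces. A curve \textbf{encloses} an arc between two punctures if it bounds a regular neighborhood of the arc. We first describe the \textbf{standard pentagon} of $\Sigma$.

For $S_{0,5}$, place the punctures on the equator. They cut it into arcs $e_0,\dots,e_4$ in cyclic order, and we let $\gamma_i$ enclose $e_{2i}$. Let $r$ be the reflection in the equator.

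For $S_{1,2}$, puncture $\mathbb R^2/\mathbb Z^2$ at $(\pm\frac14,0)$, and put $\gamma_0=\{y=\frac12\}$, $\gamma_2=\{x=0\}$ and $\gamma_3=\{x=\frac12\}$. The punctures cut $\{y=0\}$ into two arcs. Let $\gamma_1$ enclose the one that misses $\gamma_2$, and $\gamma_4$ the one that misses $\gamma_3$. Let $r(x,y)=(x,-y)$.

In both cases $r$ fixes every $\gamma_i$, and there is a symmetry exchanging each $\gamma_i$ with $\gamma_{-i}$. Put $v_i=\{\gamma_i,\gamma_{i+1}\}$ and $F_i=\MP_{\{\gamma_i\}}(\Sigma)$. We call the pair $v_{i-1},v_i\in F_i$ \textbf{side $i$} of the pentagon. Counting intersections shows that
\begin{equation}\label{E:sides}
\text{every side is an edge, except that side $0$ has $D=2$ when }\Sigma=S_{1,2}.
\end{equation}

The next lemma is essentially due to Luo~\cite[Lemma 4.2]{Luo}; we include a proof.

\begin{lemma}\label{L:pentagon}
After a cyclic shift of its indices, any pentagon of $\Sigma$ is the image of the standard one under a homeomorphism. For $S_{0,5}$ no shift is needed.
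\end{lemma}

\begin{proof}
In $S_{0,5}$, regard the punctures as marked points. The curves of a pentagon enclose arcs $e_0,\dots,e_4$, indexed as above and in minimal position, with $e_j$ disjoint from $e_{j\pm2}$, endpoints included. Both $e_j$ and $e_{j+1}$ miss $e_{j+3}$, so they share an endpoint. They share only one, since otherwise $e_j,e_{j+2},e_{j+4}$ would have six distinct endpoints. We can therefore name the marked points so that $e_j$ joins $p_j$ to $p_{j+1}$.

Follow $e_1$ from $p_2$, and $e_4$ from $p_4$, until they first meet $e_0$. This gives disjoint arcs $s$ and $t$. The complement of the tree $e_0\cup s\cup t$ is a disk, through which we join $p_3$ to $p_2$ and to $p_4$ by arcs meeting only at $p_3$. The first arc is isotopic to $e_2$, since both lie in the complement of $e_0\cup t$, a disk with two marked points. Likewise the second is isotopic to $e_3$. So $e_2$ and $e_3$ meet only at $p_3$. By symmetry the five arcs form an embedded circle, which a homeomorphism carries to the equator.

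The quotient of $S_{1,2}$ by its hyperelliptic involution is a sphere with five marked points: four branch points and the image $p$ of the punctures. Sending a curve to a component of its preimage is an isomorphism $\MC(S_{0,5})\to\MC(S_{1,2})$; see the proof of~\cite[Lemma 2.1]{Luo}. Two pentagons of $S_{1,2}$ thus give two circles through the marked points. After a cyclic shift, they are matched by a homeomorphism fixing $p$. This homeomorphism preserves the branch set, so it lifts.
\end{proof}

The curves $\gamma_1$ and $\gamma_4$ bound twice-punctured disks; let $H_1$ and $H_4$ be half-twists supported in these disks. Then $H_1$ fixes $\gamma_0,\gamma_1,\gamma_2$. Hence $\{v_1,v_2,H_1v_2\}$ is a triangle in $F_2$, and $H_1v_2,H_1v_3,H_1v_4$ is a path from $F_2$ to $F_0$; see Figure~\ref{F:X}. Symmetrically, $H_4v_2,H_4v_1,H_4v_0$ is a path from $F_3$ to $F_0$.

For $i=0,2,3$, use (F2) to choose a polygon $K_i\subset F_i$ containing every $x\in F_i$ with $D(x,v_{i-1})\le2$ and $D(x,v_i)\le2$, as well as those endpoints of the two paths that lie in $F_i$. Define
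\[
X=K_0\cup K_2\cup K_3\cup\{H_1v_3,\,H_4v_1\}.
\]
This subgraph contains all five vertices $v_i$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\fill[gray!20] (0,0) ellipse (2.2 and .6);
\coordinate[label=left:$v_0$] (v0) at (-1.3,0);
\coordinate[label=left:$v_1$] (v1) at (-2.3,1.8);
\coordinate[label=above:$v_2$] (v2) at (0,3);
\coordinate[label=right:$v_3$] (v3) at (2.3,1.8);
\coordinate[label=right:$v_4$] (v4) at (1.3,0);
\coordinate[label=below:$H_1v_2$] (a) at (-.7,1.8);
\coordinate[label=right:$H_1v_3$] (b) at (.6,1.5);
\coordinate[label=below:$H_1v_4$] (c) at (0,.2);
\draw (v0)--(v1)--(v2)--(v3)--(v4);
\draw (v1)--(a)--(v2);
\draw (a)--(b)--(c);
\foreach \p in {v0,v1,v2,v3,v4,a,b,c} \fill (\p) circle (1.6pt);
\node at (2.6,0) {$K_0$};
\end{tikzpicture}
\caption{Three disjoint paths in $X$ join a triangle of $K_2$ to $K_0$.}
\label{F:X}
\end{center}
\end{figure}

\begin{theorem}[Rigidity in complexity two]\label{T:two}
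The finite subgraph $X\subset\MP(\Sigma)$ is rigid.
\end{theorem}

\begin{proof}
Let $\phi:X\to\MP(S')$ be an embedding and put $w_i=\phi(v_i)$. Every side is an edge or lies in one of the polygons. So, by Lemma~\ref{L:polygon}, $w_{i-1}$ and $w_i$ lie in a common Farey graph, and
\begin{equation}\label{E:D}
D(w_{i-1},w_i)=D(v_{i-1},v_i)\le2.
\end{equation}
We apply Lemma~\ref{L:cycles}(b) to $w_0,\dots,w_4$.

In case (i), the Farey graph containing the $w_i$ contains the images of the three polygons. It also contains $\phi(H_1v_3)$, a common neighbor of two of its vertices, by Lemma~\ref{L:cycles}(b) with $m=3$. The image of the configuration in Figure~\ref{F:X} then contradicts (F3).

In case (ii), one coordinate changes along exactly three sides. Two of these are consecutive, say $i$ and $i+1$, and the third undoes their combined effect. By~\eqref{E:D}, the vertices $w_{i-1},w_i,w_{i+1}$ lie in one Farey graph and have pairwise $D\le2$. Some $j\in\{i,i+1\}$ belongs to $\{0,2,3\}$, and by the choice of $K_j$ all three vertices lie in $\phi(K_j)$. This contradicts injectivity, since $v_{i-1},v_i,v_{i+1}$ do not all contain $\gamma_j$.

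So case (iii) holds, and the $w_i$ come from a pentagon in a surface $(S'-Q)_0$ of complexity two. By Lemma~\ref{L:pentagon} this pentagon is standard up to a shift. By~\eqref{E:sides} and~\eqref{E:D}, the surface is homeomorphic to $\Sigma$ and no shift is needed. We obtain a homeomorphism $f:\Sigma\to(S'-Q)_0$ with $f^Q(v_i)=w_i$ for all $i$.

Identify $\MP(\Sigma)$ with $\MP_Q(S')$ by $f^Q$. On $K_i$, the map $\phi$ now agrees with an automorphism of $F_i$ fixing $v_{i-1}$ and $v_i$. The reflection $r$ gives such an automorphism, nontrivial by (F5), so (F2) shows that $\phi|_{K_i}$ is the identity or $r$. Replacing $f$ by $fr$ if necessary, we assume that $\phi$ is the identity on $K_0$. Then
\[
\phi(H_1v_4)=\{H_1\gamma_4,\gamma_0\}\quad\text{and}\quad\phi(H_1v_2)=\{\gamma_2,\delta\},\qquad\text{where }\delta\in\{H_1\gamma_3,\,rH_1\gamma_3\}.
\]
As $H_1$ and $r$ fix $\gamma_0$ and $\gamma_2$, the curve $\gamma_2$ crosses both $\gamma_0$ and $H_1\gamma_4$, and $\delta$ crosses $\gamma_0$. Lemma~\ref{L:cycles}(a) therefore forces $\phi(H_1v_3)=\{\delta,H_1\gamma_4\}$. Now $\delta$ and $H_1\gamma_3$ are both common neighbors of $\gamma_2$ and $H_1\gamma_4$ in $\MC(\Sigma)$, so they are equal by~\eqref{E:girth}. Thus $\phi$ fixes $H_1v_3$ and the triangle $\{v_1,v_2,H_1v_2\}$, and hence all of $K_2$. Symmetrically, it fixes $H_4v_1$ and all of $K_3$. So $f$ induces $\phi$.
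\end{proof}

\begin{corollary}\label{C:ball}
Let $v\in\MP(\Sigma)$ contain a separating curve. Any finite set of vertices within distance two of $v$ lies in a finite rigid subgraph.
\end{corollary}

\begin{proof}
After a homeomorphism, $v=v_1$. Let $T$ be the half-twist about $\gamma_2$ if $\Sigma=S_{0,5}$, and the Dehn twist about $\gamma_2$ if $\Sigma=S_{1,2}$. Both $T$ and $H_1$ fix $v_1$, and by (F4) the neighbors of $v_1$ are the vertices $T^kv_0$ and $H_1^kv_2$, for $k\in\mathbb Z$.

Since $X$ has a frame at $v_2$ and $Tv_2=v_2$, Lemma~\ref{L:merge} gives a finite rigid $Y\supset X\cup TX$. It contains the triangle $\{v_1,v_0,Tv_0\}$ of $F_1$, so it has frames at $v_0$, $v_1$ and $v_2$. Hence, for each neighbor $u$ of $v_1$, one of the rigid subgraphs $T^kY$ or $H_1^kY$ has frames at both $v_1$ and $u$. By Lemma~\ref{L:merge} we may merge finitely many of these, and then add finitely many neighbors of the corresponding vertices $u$.
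\end{proof}

\section{General surface}
\label{sec:general}

Let $S=S_{g,n}$ be any surface with $\kappa(S)\ge2$. Choose a pants decomposition $P$ that cuts off $g$ disjoint one-holed tori. Its dual graph is a tree with $g$ loops attached, and the loops correspond to the nonseparating curves. Each nonseparating curve of $P$ is adjacent to just one curve, which is separating.

For each $\alpha\in P$, choose a triangle $\Delta_\alpha$ at $P$ that moves $\alpha$. For each unordered pair of adjacent curves $\alpha,\beta$, the surface $S_{\alpha\beta}=S_\alpha\cup S_\beta$ has complexity two and is separated by $\alpha$ or $\beta$. Corollary~\ref{C:ball} provides a finite rigid subgraph
\[
X_{\alpha\beta}\ \text{ of }\ \MP(S_{\alpha\beta})=\MP_{P-\{\alpha,\beta\}}(S)
\]
that contains $\Delta_\alpha\cup\Delta_\beta$, together with a frame of $\MP(S_{\alpha\beta})$ at each vertex of $\Delta_\alpha\cup\Delta_\beta$. Let $X_0$ be the union of the $X_{\alpha\beta}$. Any two commuting edges at a vertex of $X_0$ span a square in a product of Farey graphs. We define $X_{g,n}$ by adding to $X_0$ the fourth corner of this square, for every such pair of edges of $X_0$. It is a finite graph.

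\begin{proof}[Proof of Theorem~\ref{T:main}]
The triangles $\Delta_\alpha$ form a frame, so uniqueness follows from Lemma~\ref{L:frame}. For existence, let $\phi:X_{g,n}\to\MP(S')$ be an embedding. Put $P'=\phi(P)$, and let $\alpha'\in P'$ be the curve moved by $\phi(\Delta_\alpha)$. For adjacent $\alpha,\beta$, the restriction of $\phi$ to $X_{\alpha\beta}$ is induced by an embedding $f_{\alpha\beta}:S_{\alpha\beta}\to S'$. This embedding sends $\alpha$ to $\alpha'$ and $\beta$ to $\beta'$, so its multicurve is $P'-\{\alpha',\beta'\}$. In particular, it restricts to a homeomorphism $S_\alpha\to S'_{\alpha'}$.

\medskip
\noindent\textbf{Step 1.} \emph{If a triangle $\Delta$ and an edge $e$ of $X_0$ commute, then so do their images.}

The prism $\Delta\times e$ lies in $X_{g,n}$, and its two squares through $e$ contain all six of its vertices. If each of these squares mapped into a Farey graph, the whole prism would map into the Farey graph of $\phi(e)$, contrary to (F3). So the image of one square falls under case (ii) of Lemma~\ref{L:cycles}(b). Its vertices are distinct, so the two coordinates change alternately. Hence $\phi(e)$ commutes with $\phi(\Delta)$.

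\medskip
\noindent\textbf{Step 2.} \emph{The $f_{\alpha\beta}$ can be chosen so that, for each $\alpha$, the isotopy class of $f_\alpha=f_{\alpha\beta}|_{S_\alpha}$ does not depend on $\beta$.}

There is nothing to check for nonseparating $\alpha$, so let $\alpha$ be separating. Then $S_\alpha\cong S_{0,4}$. Fix a curve $\beta$ adjacent to $\alpha$, separating if possible, and let $\gamma$ be any other curve adjacent to $\alpha$. Both $f_{\alpha\beta}$ and $f_{\alpha\gamma}$ induce $\phi$ on $\Delta_\alpha$, so on $S_\alpha$ we have
\[
f_{\alpha\gamma}=f_{\alpha\beta}\circ h\qquad\text{for some }h\in V(S_\alpha).
\]
Let $B$ and $C$ be the sets of holes of $S_\alpha$ that lie along $\beta$ and $\gamma$, respectively. Viewing $\Delta_\alpha$ as a triangle of curves in $S_\alpha$, we claim:
\begin{equation}\label{E:separate}
\text{if $\delta\in\Delta_\alpha$ separates $B$ from $C$, then $\delta$ separates $B$ from $h(C)$.}
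\end{equation}
No pair of pants outside $S_\alpha$ borders both $\beta$ and $\gamma$, because the only circuits in the dual graph of $P$ are loops. So $\beta$ and $\gamma$ are not adjacent in $u=(P-\{\alpha\})\cup\{\delta\}$. The subgraphs $X_{\alpha\beta}$ and $X_{\alpha\gamma}$ contain triangles at $u$ moving $\beta$ and $\gamma$, and the images of these triangles move $\beta'$ and $\gamma'$. By Step~1, $\beta'$ and $\gamma'$ are distinct and nonadjacent in $\phi(u)$. Therefore $f_{\alpha\beta}(\delta)$ separates the holes $f_{\alpha\beta}(B)$, which lie along $\beta'$, from the holes $f_{\alpha\gamma}(C)=f_{\alpha\beta}(h(C))$, which lie along $\gamma'$. This proves~\eqref{E:separate}.

If $\gamma$ is separating, then so is $\beta$, and $B$ and $C$ are single holes. By (F4), two curves of $\Delta_\alpha$ separate them, and $C$ is the only hole that both curves separate from $B$. So $h(C)=C$, and $h$ is trivial by (F5).

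If $\gamma$ is nonseparating, then $C$ is the pair of holes on one side of $\alpha$, and taking $\delta=\alpha$ gives $h(C)=C$. So $h$ is trivial or is the restriction of the hyperelliptic involution of $S_{\alpha\gamma}\cong S_{1,2}$. In the latter case, precomposing $f_{\alpha\gamma}$ with this involution makes $h$ trivial. This disturbs no other comparison, since $\alpha$ is the only curve adjacent to $\gamma$.

\medskip
\noindent\textbf{Step 3.} \emph{The maps $f_\alpha$ glue to an embedding that induces $\phi$.}

Thicken the curves of $P$ and $P'$ to annuli. If a pair of pants lies in both $S_\alpha$ and $S_\beta$, then $f_\alpha$ and $f_\beta$ are isotopic on it, as both are restrictions of $f_{\alpha\beta}$. Fix a representative of this common class on each pair of pants. Then isotope each $f_\alpha$ so that it equals these representatives on its pairs of pants and carries the annulus of $\alpha$ to that of $\alpha'$. The $f_\alpha$ now define a single map $f:S\to S'$.

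If $\alpha$ and $\beta$ are adjacent, $f$ sends the pieces of $S_{\alpha\beta}$ to distinct pieces of $S'$, because $f_{\alpha\beta}$ does. If they are distinct and nonadjacent, then $S'_{\alpha'}$ and $S'_{\beta'}$ are disjoint, by Step~1 applied to $\Delta_\alpha$ and an edge of $\Delta_\beta$ at $P$. So $f$ is injective, and is a homeomorphism onto
\[
\bigcup_{\alpha\in P}S'_{\alpha'}=(S'-Q)_0,\qquad\text{where }Q=P'-\{\alpha':\alpha\in P\}.
\]

By construction, $f^Q=\phi$ on every $\Delta_\alpha$. Lemma~\ref{L:frame}, applied to the frame $\Delta_\alpha\cup\Delta_\beta$ of $\MP(S_{\alpha\beta})$, gives $f^Q=\phi$ on every $X_{\alpha\beta}$, and so on $X_0$. Finally, let $x$ be the corner added for commuting edges $vu$ and $vw$. By Lemma~\ref{L:cycles}(a), the only common neighbors of $f^Q(u)$ and $f^Q(w)$ are $f^Q(v)$ and $f^Q(x)$, since the other two candidates contain crossing curves. As $\phi(x)\ne\phi(v)$, we get $\phi(x)=f^Q(x)$. Thus $f$ induces $\phi$.
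\end{proof}

\begin{thebibliography}{99}
\bibitem{Aramayona} J. Aramayona, Simplicial embeddings between pants graphs, Geom. Dedicata \textbf{144} (2010), 115--128.
\bibitem{AL} J. Aramayona and C. J. Leininger, Finite rigid sets in curve complexes, J. Topol. Anal. \textbf{5} (2013), no. 2, 183--203.
\bibitem{AL2} J. Aramayona and C. J. Leininger, Exhausting curve complexes by finite rigid sets, Pacific J. Math. \textbf{282} (2016), no. 2, 257--283.
\bibitem{APS} J. Aramayona, H. Parlier, and K. J. Shackleton, Totally geodesic subgraphs of the pants complex, Math. Res. Lett. \textbf{15} (2008), no. 2, 309--320.
\bibitem{FM} B. Farb and D. Margalit, A primer on mapping class groups, Princeton Mathematical Series \textbf{49}, Princeton University Press, 2012.
\bibitem{HLM} J. Hern\'andez Hern\'andez, C. J. Leininger, and R. Maungchang, Finite rigid subgraphs of pants graphs, arXiv:1907.12734 (2019).
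\bibitem{Ivanov} N. V. Ivanov, Automorphisms of complexes of curves and of Teichm\"uller spaces, Internat. Math. Res. Notices (1997), no. 14, 651--666.
\bibitem{Korkmaz} M. Korkmaz, Automorphisms of complexes of curves on punctured spheres and on punctured tori, Topology Appl. \textbf{95} (1999), no. 2, 85--111.
\bibitem{Luo} F. Luo, Automorphisms of the complex of curves, Topology \textbf{39} (2000), no. 2, 283--298. Numbering as in arXiv:math/9904020.
\bibitem{Mar} D. Margalit, Automorphisms of the pants complex, Duke Math. J. \textbf{121} (2004), no. 3, 457--479.
\bibitem{Mau} R. Maungchang, Finite rigid subgraphs of the pants graphs of punctured spheres, Topology Appl. \textbf{237} (2018), 37--52.
\end{thebibliography}

\end{document}
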